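# Exact collapse law and self-bound liquid in resonant Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bose-Fermi mixture at zero temperature, described by the renormalized two-channel model of a Feshbach resonance with arbitrary finite width. The effective potential of the condensate is derived as an operator bound on the full many-body Hamiltonian. Without boson-boson repulsion, the ground state energy of $N$ bosons and $M\gg N^{3/5}$ fermions is $-AN^{7/5}(1+o(1))$. We determine $A$ for all masses and find that it does not depend on the scattering length. Any repulsion, however weak, restores thermodynamic stability. For a weak and soft repulsion we obtain the asymptotically exact boundary between the vacuum and a self-bound condensed liquid. All results are proved, with estimates that are uniform in the ultraviolet cutoff.

## I. Introduction

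Near a Feshbach resonance, bosonic atoms can either condense or bind with fermions into molecules. This competition has been observed in a Na-K mixture [1]. The same coupling also induces an attraction between the bosons, which raises the question of whether the mixture has a thermodynamic ground state at all.

Ludwig, Floerchinger, Moroz and Wetterich [2] addressed this question with a two-step Gaussian approximation. For an infinitely broad resonance they found numerically that the effective potential falls like $-\bar\rho^{\,\kappa}$, with $\kappa\approx1.6$, at large condensate density $\bar\rho$. They concluded that a boson-boson repulsion is needed for stability, and that it produces a first order transition to a "BEC-liquid".

The two-channel model had been studied before in mean-field theory [3, 4]. In particular, Marchetti *et al.* [4] found the power $-\bar\rho^{\,5/4}$, the coexistence of a condensate with the vacuum, and the scaling of its density with the repulsion. The exponent $5/4$ also appears in a footnote of [2], as the result of a pole approximation. Stability has further been examined with variational, Monte Carlo and $T$-matrix methods [5–7], and self-bound droplets have been predicted from perturbation theory [8] and from a variational ansatz [9]. None of these works bounds the true energy from below. Rigorous results are available for a mixture with non-resonant scaled interactions [10] and for the stability of two fermion species with point interactions [11]. To our knowledge, the large-$N$ energy of the resonant Bose-Fermi model has not been determined.

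Here we treat the model of [2] at any finite resonance width, with no approximation to the Hamiltonian. The mechanism is easily described. A condensate of density $\rho$ mixes atomic and molecular fermions, and filling the lower band gains an energy density $J\rho^{5/4}$. A cloud of radius $R$ therefore has an energy of order $NR^{-2}-JN^{5/4}R^{-3/4}$. This suggests
$$R\sim N^{-1/5},\qquad E\sim-N^{7/5},$$
with only of order $N^{3/5}$ fermions taking part. The exponent is the one of Dyson's law for charged bosons [12], although no long-range force is present. The difficulty is to show that no correlated state does better, in a theory whose bare detuning diverges with the cutoff.

Section II introduces the model, and Sec. III states the two bounds on which everything else rests. We prove the collapse law in Sec. IV and stability in Sec. V. The boundary of the liquid phase is found in Sec. VI, and Sec. VII contains our conclusions. The two bounds are derived in the appendices.

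## II. Model and method

Let $\phi$, $\psi$ and $\xi$ annihilate bosonic atoms, fermionic atoms and fermionic molecules in $\mathbb R^3$. We set $\hbar=1$, $m_\xi=m_\phi+m_\psi$, $m_r=m_\phi m_\psi/m_\xi$ and $\epsilon_\sigma(k)=k^2/2m_\sigma$. The second quantization of a one-body operator for species $\sigma$ is written $d\Gamma_\sigma(\cdot)$, so that $T_\sigma=d\Gamma_\sigma(\epsilon_\sigma)$ and $N_\sigma=d\Gamma_\sigma(1)$. The Hamiltonian is
$$H=H_0+V,\qquad H_0=T_\phi+T_\psi+T_\xi+\nu_\Lambda N_\xi+Y[\chi_\Lambda],\tag{1}$$
where $V=\sum_{i<l}v(x_i-x_l)$ acts on the bosonic atoms and
$$Y[G]=\frac{h}{(2\pi)^{3/2}}\int dP\,dp\;G(P,p)\,\xi_P^\dagger\psi_{P-p}\phi_p+\text{h.c.}$$
The cutoff is $\chi_\Lambda(p)=\chi(p/\Lambda)$. Here $0\le\chi\le1$ is smooth, radial, compactly supported and equal to one near the origin. The bare detuning
$$\nu_\Lambda=-\frac{h^2m_r}{2\pi a}+h^2\int\frac{dp}{(2\pi)^3}\frac{2m_r\chi_\Lambda^2}{p^2}\tag{2}$$
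fixes the boson-fermion scattering length $a$. The masses, $0<h<\infty$ and $1/a\in\mathbb R$ are arbitrary and fixed. Constants $C$ may depend on them and on $\chi$.

The numbers $N=N_\phi+N_\xi$ and $M=N_\psi+N_\xi$ are conserved. We define $E(N,M)$ as the $\limsup$ for $\Lambda\to\infty$ of the bottom of the spectrum in this sector. All results hold equally for the $\liminf$, so the construction of the limiting operator, studied for Galilean Lee models in [13], is not needed. Additional fermions can be placed far away at arbitrarily small cost, so $E$ does not increase with $M$.

For $e_1,e_2\ge0$, let $f(e_1,e_2,\rho)\ge0$ be the negative part of the lowest eigenvalue of
$$\begin{pmatrix}e_1&h\sqrt\rho\\ h\sqrt\rho&e_2\end{pmatrix}.$$
It is nonincreasing in $e_1$ and $e_2$, and it vanishes for $e_1e_2\ge h^2\rho$. Moreover,
$$f\le h\sqrt\rho,\qquad f\le(h^2\rho/e_2-e_1)_+\le\frac{h^4\rho^2}{e_1e_2^2}.\tag{3}$$
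For a fermion chemical potential $\mu\le0$, the energy gain of the lower band [3, 4] is
$$F(\rho,\mu)=\int\frac{dk}{(2\pi)^3}f(\epsilon_\psi-\mu,\epsilon_\xi-\mu,\rho).$$
It obeys $F(k_0^4\rho,k_0^2\mu)=k_0^5F(\rho,\mu)$ and $F(\rho,\mu)\le F(\rho,0)=J\rho^{5/4}$. With $e^{2\vartheta}=m_\xi/m_\psi$,
$$J=\frac{h^{5/2}(4m_\psi m_\xi)^{3/4}}{2\pi^2}\int_0^1s^2\Big(\sqrt{1+s^4\sinh^2\vartheta}-s^2\cosh\vartheta\Big)ds.\tag{4}$$

We next define local densities with spatial resolution $1/K$. Fix a real radial $g_1$ with $\|g_1\|_2=1$ whose Fourier transform is smooth and supported in the unit ball. Put $g(x)=K^{3/2}g_1(Kx)$ and $u=g^2$. Then $\hat u(p)=\int ue^{-ipx}dx$ vanishes for $|p|\ge2K$, and $|\hat u|\le\hat u(0)=1$. Let
$$n(x)=\sum_iu(x-x_i),\qquad \Phi=u*\phi,\qquad \rho(x)=\Phi^\dagger(x)\Phi(x).$$
The operator $n$ is the smeared density of bosonic atoms. The operator $\rho$ counts the atoms in one smooth mode around $x$ and is the local condensate density.

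With $c=[\Phi(x),\Phi^\dagger(x)]=\|u\|_2^2\propto K^3$, we have
$$\rho\le n,\qquad \rho^2\le n^2+c\rho,\qquad \rho^{5/4}\le n^{5/4}+c^{1/4}n.\tag{5}$$
The first two bounds follow from the one-body inequality $|u\rangle\langle u|\le u$ and its tensor square. For the third, write $\rho^{5/4}=\Phi^\dagger(\rho+c)^{1/4}\Phi$. Operator monotonicity of the fourth root lets us replace the inner $\rho$ by $n$. The Cauchy-Schwarz inequality $\Phi^\dagger X\Phi\le\int u(x-y)\phi^\dagger(y)X\phi(y)dy$, valid for $X\ge0$, then gives at most $n(n+c)^{1/4}$.

Finally, let $n_\square$ be the numbers of bosonic atoms in cubes of side $1/K$ tiling space. Since $u*u$ is positive and decays rapidly,
$$K^{-3}\!\int n^2\;\asymp\;\sum_\square n_\square^2\;\asymp\;\sum_{i,l}(1+K|x_i-x_l|)^{-4},\tag{6}$$
where $\asymp$ denotes two-sided bounds with fixed constants.

## III. Effective potential

The following propositions show that $-F$ is the effective potential of the full theory at high density. The free parameter $k_0$ plays the role of a Fermi momentum.

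**Proposition 1.** *For every $\delta>0$ there is a $t_*$ with the following property. Let $t\ge t_*$, let $k_0\ge k_*(\delta,t)$, and set*
$$K=t^4k_0^{1/2},\qquad\tilde\epsilon(p)=\epsilon_\phi(p)\frac{K^2}{p^2+K^2}.$$
*Then for all $\Lambda\ge\Lambda_*(t,k_0)$, all $\mu\le0$ and all $N,M$,*
$$H_0-\mu M\ge(1-\delta)\,d\Gamma_\phi(\tilde\epsilon)-(1+\delta)\!\int\! F(\rho,\mu)\,dx-\delta k_0N-\frac{\delta}{t^{12}k_0^3}\int n^2dx.\tag{7}$$

**Proposition 2.** *Fix $s,\lambda_0\ge0$ and a real function $U\ne0$ with $\hat U\in C_c^\infty$. Let $k_0\to\infty$ with $N/k_0^{5/2}\to\|U\|_2^2$ and $\mu=-sk_0^2$. Suppose that $v\ge0$, $\|v\|_1\le\lambda_0k_0^{-3}$ and $\|v\|_\infty=o(k_0)$. Then for some $M_0=O(k_0^{3/2})$,*
$$E(N,M_0)-\mu M_0\le k_0^{7/2}\left\{\int\Big[\frac{|\nabla U|^2}{2m_\phi}+\frac{\lambda_0}2U^4-F(U^2,-s)\Big]dx+o(1)\right\}.\tag{8}$$

The proofs are given in Appendices A and B. The functional in (8) is continuous on $H^1(\mathbb R^3)$, and the admissible $U$ are dense among the real functions in that space.

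## IV. Collapse without repulsion

Define Dyson's constant by
$$-A_0=\inf_{\|U\|_2=1}\Big\{\tfrac12\int|\nabla U|^2-\int|U|^{5/2}\Big\}.$$
It is finite by the Gagliardo-Nirenberg inequality and positive by scaling. Scaling also gives
$$\inf_{\|\varphi\|_2^2\le N}\Big\{\frac{\|\nabla\varphi\|_2^2}{2m_\phi}-J\!\int|\varphi|^{5/2}\Big\}=-AN^{7/5},\qquad A=A_0\,m_\phi^{3/5}J^{8/5}.\tag{9}$$

**Theorem 1.** *Let $v=0$. If $N\to\infty$ and $M/N^{3/5}\to\infty$, then*
$$\boxed{E(N,M)=-A\,N^{7/5}\,(1+o(1)).}$$
*The lower bound holds uniformly in all $M$.*

*Proof.* Take $k_0=N^{2/5}$ and $\mu=0$. The upper bound follows from Proposition 2 with $\lambda_0=0$ and a near-minimizer $U$, together with monotonicity in $M$.

For the lower bound we use (7). Since $n\le CK^3N$, its last two terms are at least $-C\delta N^{7/5}$. By (5) we may replace $\int\rho^{5/4}$ by $\int n^{5/4}$ at a cost $o(N^{7/5})$. With $J'=(1+\delta)J$, it remains to bound
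$$(1-\delta)\sum_i\tilde\epsilon_i-J'\int n^{5/4}.$$

Following an idea of Lévy-Leblond [14], we freeze all atoms but the $i$-th. Put
$$n_i=n-u(\cdot-x_i),\qquad W_i=\tfrac54J'\,u*n_i^{1/4}.$$
The potential $W_i$ does not depend on $x_i$, and $W_i\le Ct^3k_0$.

For a normalized one-body state $\zeta$, let $\zeta_1=K^2(p^2+K^2)^{-1}\zeta$ and $\zeta_2=\zeta-\zeta_1$. Then
$$2m_\phi\langle\zeta,\tilde\epsilon\zeta\rangle=\|\nabla\zeta_1\|^2+K^2\|\zeta_2\|^2.$$
We use $|\zeta|^2\le(1+\delta)|\zeta_1|^2+(1+\delta^{-1})|\zeta_2|^2$. As $K^2=t^8k_0$, the total contribution of $\zeta_2$ is nonnegative for large $t$, and
$$\langle\zeta,[(1-\delta)\tilde\epsilon-W_i]\zeta\rangle\ge\frac{1-\delta}{2m_\phi}\|\nabla\zeta_1\|^2-(1+\delta)\int W_i|\zeta_1|^2.$$
Now apply Young's inequality $\frac54n_i^{1/4}y\le y^{5/4}+\frac14n_i^{5/4}$ with $y=(1+\delta)N\,u*|\zeta_1|^2$. Convolution with $u$ does not increase the $L^{5/4}$ norm, and $\|\zeta_1\|\le1$. Hence (9) and $n_i\le n$ give the operator inequality
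$$N\big[(1-\delta)\tilde\epsilon_i-W_i(x_i)\big]\ge-(1+C\delta)AN^{7/5}-\tfrac14J'\int n^{5/4}.$$
We sum this over the $N_\phi\le N$ atoms and divide by $N$. From $n_i^{1/4}\ge n^{1/4}-\|u\|_\infty^{1/4}$ we also have
$$\sum_iW_i(x_i)\ge\tfrac54J'\int n^{5/4}-CK^{3/4}N.$$
Together these yield
$$(1-\delta)\sum_i\tilde\epsilon_i-J'\int n^{5/4}\ge-(1+C\delta)AN^{7/5}-o(N^{7/5}).$$
Let $N\to\infty$ and then $\delta\to0$. ∎

The theorem covers every fixed ratio $M/N>0$. Since $A$ does not depend on $a$, the collapse also occurs deep on the molecular side. A locally stable molecular gas without boson repulsion, such as the one found in [7], can therefore only be metastable in this model.

The value $\kappa\approx1.6$ of [2] was obtained by taking $h\to\infty$ first. By scaling, $E$ at parameters $(h,a)$ equals $h^4$ times $E$ at $(1,h^2a)$, and the latter is nonincreasing in $1/(h^2a)$. Theorem 1 thus implies $E\to-\infty$ as $h\to\infty$, already at fixed large $N$ and $M$. Without repulsion, the width has to be kept finite for the ground state problem to be well posed.

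## V. Thermodynamic stability

**Theorem 2.** *Let $v\ge0$, with $v\ge v_0>0$ on some ball around the origin. Hard cores are allowed. Then there is a constant $C_v$ such that $H\ge-C_vN$ for all $N$, all $M$ and all sufficiently large $\Lambda$.*

*Proof.* Fix $\delta=1/2$ and $t$ in Proposition 1. For large $k_0$, the diameter of the cubes in (6) is smaller than the radius of the ball. Hence
$$V\ge\frac{v_0}2\sum_\square n_\square(n_\square-1)\ge\frac{v_0}{CK^3}\int n^2-\frac{v_0}2N.$$
Because $K^{-3}=t^{-12}k_0^{-3/2}$, this dominates the last term of (7) once $k_0$ is large enough. Fix such a $k_0$. By (5) there are constants $\beta>0$ and $C'$ with
$$H\ge\int(\beta n^2-2Jn^{5/4})-C'N.$$
The integrand is bounded below by a constant times $-n$, and $\int n\le N$. ∎

Theorems 1 and 2 establish, at every finite width, the stability criterion proposed in [2]. A repulsion is necessary, and an arbitrarily weak one is sufficient.

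## VI. Quantum phase diagram

For $\mu_\psi\le0$, the vacuum minimizes $H-\mu_\phi N-\mu_\psi M$ up to the critical chemical potential
$$\mu_\phi^c=\inf_{N\ge1,\,M}\frac{E(N,M)-\mu_\psi M}{N}.$$
We determine it for a weak repulsion $v(x)=\lambda r^{-3}v_1(x/r)$. The fixed shape $v_1$ is continuous and satisfies $v_1\ge0$, $\hat v_1\ge0$ and $\int v_1=1$. A Gaussian is an example. We let
$$\lambda\to0,\qquad\lambda^{4/9}\ll r\ll\lambda^{1/6},\qquad\mu_\psi=-s\lambda^{-2/3},\tag{10}$$
with $s\ge0$ fixed. The range $r$ then lies between the boson spacing and the healing length of the liquid. In this regime the boson scattering length is given by the Born relation $\lambda\simeq4\pi a_B/m_\phi$ used in [2].

Define
$$b(s)=\sup_{y>0}\Big[\frac{F(y,-s)}y-\frac y2\Big]\ge0,\qquad\Delta_s(y)=b(s)+\frac y2-\frac{F(y,-s)}y\ge0.$$

**Theorem 3.** *In the limit (10), $\lambda^{1/3}\mu_\phi^c\to-b(s)$. Moreover, for every $\eta>0$ there is a $t$ such that, with $K=t^4\lambda^{-1/6}$,*
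$$\lambda^{1/3}(H-\mu_\psi M)+(b+\eta)N\;\ge\;b\Big(N-\!\int\!\rho\Big)+\frac12\int\rho\,\Delta_s(\lambda^{4/3}\rho)\tag{11}$$
*for all small $\lambda$, all large $\Lambda$ and all $N,M$.*

*Proof.* Put $k_0=\lambda^{-1/3}$. By (10), $Kr\to0$ and $\|v\|_\infty=v(0)=o(k_0)$. In particular $\hat v\ge(1-o(1))\lambda\hat u^2$, and
$$V=\frac12\int\frac{dp}{(2\pi)^3}\hat v(p)\Big|\sum_ie^{ipx_i}\Big|^2-\frac{v(0)}2N_\phi\ge(1-o(1))\frac\lambda2\int n^2-o(k_0)N.$$
We add this to (7), drop the kinetic term and use (5):
$$H-\mu_\psi M\ge\int\Big[(1-3\delta)\frac\lambda2\rho^2-(1+\delta)F(\rho,\mu_\psi)\Big]-2\delta k_0N.$$
With $y=\rho/k_0^4$, the integrand equals
$$k_0\rho\Big[\Delta_s(y)-b-\tfrac32\delta y-\delta F(y,-s)/y\Big].$$
From $F(y,-s)\le Jy^{5/4}$ we get $y+F(y,-s)/y\le C(1+\Delta_s(y))$. The integrand is therefore at least $k_0\rho[\frac12\Delta_s-b-C\delta]$ for small $\delta$. This proves (11). Both terms on its right-hand side are nonnegative, so the lower bound on $\mu_\phi^c$ follows.

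For the upper bound, apply Proposition 2 with $\lambda_0=1$. Let $U$ approximate in $H^1$ a function that equals $\sqrt y$ on a large ball and falls to zero across a shell of unit width. As the ball grows, the integral in (8) divided by $\|U\|_2^2$ tends to $y/2-F(y,-s)/y$. Optimizing over $y$ completes the proof. ∎

We have $F(y,-s)=0$ unless $y>s^2/h^2$, while $F>y^2/2$ requires $y<(2J)^{4/3}$. Since $F$ is continuous and monotone in $s$, there is a number $0<s_*\le h(2J)^{2/3}$ such that $b(s)>0$ exactly for $s<s_*$.

For $s<s_*$, the function $\Delta_s$ tends to $b>0$ as $y\to0$ and to infinity as $y\to\infty$. Consider any state whose value of $\lambda^{1/3}(H-\mu_\psi M)$ is at most $-(b-\eta)N$. Both terms on the right of (11) are then at most $2\eta N$. Thus all but a small fraction of the bosons are locally condensed, at a density close to a zero of $\Delta_s$. In particular, a dilute gas of atoms, molecules or small clusters cannot come close to the optimal energy. The vacuum gives way directly to a dense condensed liquid, which is the first order scenario of [2, 4].

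At $\mu_\psi=0$ the zero of $\Delta_0$ is unique. The saturation density and the critical chemical potential are
$$\rho_c\simeq\Big(\frac J{2\lambda}\Big)^{4/3},\qquad\mu_\phi^c\simeq-\frac32\Big(\frac J2\Big)^{4/3}\lambda^{-1/3}.\tag{12}$$
In terms of the resonance length $R_*=\pi/(m_r^2h^2)$, this reads $\rho_c\propto a_B^{-4/3}R_*^{-5/3}$ and $\mu_\phi^c\propto-a_B^{-1/3}R_*^{-5/3}$.

## VII. Conclusion

We have determined the leading ground state energy of the resonant two-channel Bose-Fermi mixture without boson repulsion. It follows an $N^{7/5}$ law with an exact constant, for all masses, scattering lengths and finite widths. Every repulsion removes this collapse. For the weak repulsions (10), the mean-field boundary between the vacuum and the liquid is asymptotically exact.

Several questions remain open. Theorem 3 gives the density of the liquid to leading order in $\lambda$, but it does not prove a strict discontinuity at fixed $\lambda$. It also does not cover hard cores, for which we have shown only stability. We have not treated $\mu_\psi>0$, a background boson-fermion interaction, or the limit $h\to\infty$ at fixed repulsion. Finally, real atoms leave the range of validity of a zero-range model at some finite density, so our asymptotic laws are statements about the Hamiltonian (1).

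## Appendix A: Lower bound

We prove Proposition 1. Three familiar tools are combined: completing squares in the boson field, as for the polaron [15]; estimating fermionic squares by anticommutators, as for the electron gas [16]; and phase-space coherent states [17].

Fix a normalized state $\Psi$ of finite kinetic energy with definite $N$ and $M$. In numerical estimates, operators stand for their expectation values. We take $\delta<1/10$ and then choose $t$, $k_0$ and $\Lambda$ large, in this order. In this appendix $C$ may depend on $\delta$, and $C_t$ also on $t$.

We repeatedly use the *Pauli bound*. A fermion field at a point, filtered by a multiplier of modulus at most one supported in $|k|\le\ell$, has operator norm at most $C\ell^{3/2}$.

### 1. Splitting the Hamiltonian

Set
$$Q=t^7k_0,\quad L=k_0/t,\quad\varepsilon=t^{-8},\quad K_j=2^jK,\quad S_j=K_j^{3/5},\quad Q_j=2^{7j/4}Q.$$
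Let $\sum_{j\ge0}\omega_j(p)=1$ be a standard smooth radial dyadic partition with $\omega_j\ge0$. The function $\omega_0$ is supported in $|p|\le2K$, and $\omega_j$ in $K_j/2\le|p|\le2K_j$ for $j\ge1$.

For large $\Lambda$, the function $\tilde\chi=\chi_\Lambda-\hat u^2$ satisfies $0\le\tilde\chi\le\chi_\Lambda$ and $\tilde\chi(0)=0$. With $\alpha=m_r/m_\psi$, define
$$\beta_j(P)=\mathbf 1(|P|\le Q_j)-\alpha\,\mathbf 1(K_j\ge L)\,\mathbf 1(|P|\le S_j),$$
$$G(P,p)=\alpha\tilde\chi(p)\sum_{K_j\ge L}\omega_j(p)\,\mathbf 1(|P|\le S_j).$$
Then
$$\chi_\Lambda=\sum_j\omega_j\tilde\chi\beta_j+G+\sum_j\omega_j\tilde\chi\,\mathbf 1(|P|>Q_j)+\hat u^2.\tag{A1}$$
The four terms are treated in Steps 2 to 5, respectively.

We also split the kinetic energies:
$$T_\phi=(1-\delta)d\Gamma_\phi(\tilde\epsilon)+d\Gamma_\phi(\epsilon_\phi'),\qquad\epsilon'_\phi=\epsilon_\phi\,\frac{p^2+\delta K^2}{p^2+K^2},$$
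$$T_\psi=3\varepsilon\mathcal T+d\Gamma_\psi(\epsilon'_\psi),\qquad\epsilon'_\psi=\epsilon_\psi-3\varepsilon\tau.$$
Here $\mathcal T=d\Gamma_\psi(\tau)$ and $\tau(k)=\min(k^2,Q^{5/4}|k|^{3/4})/2m_\psi$.

### 2. Boson squares

Let
$$B_{j,p}=\frac h{(2\pi)^{3/2}}\int dP\,\beta_j(P)\psi^\dagger_{P-p}\xi_P,\qquad w_j=\frac{\omega_j\tilde\chi^2}{\epsilon'_\phi},$$
and $\check w_j(x)=(2\pi)^{-3}\int w_je^{ipx}dp$. Completing the square in $\phi_p$ and normal ordering gives
$$d\Gamma_\phi(\omega_j\epsilon'_\phi)+Y[\omega_j\tilde\chi\beta_j]\ge-\int w_jB_{j,p}^\dagger B_{j,p}\,dp=-h^2\check w_j(0)\,d\Gamma_\xi(\beta_j^2)+h^2X_j.\tag{A2}$$
With $\xi_j$ denoting the field $\xi$ filtered by $\beta_j$, the exchange term is
$$X_j=\iint\check w_j(x-y)\,\langle\psi(y)\xi_j(x)\Psi,\psi(x)\xi_j(y)\Psi\rangle\,dx\,dy.$$

The rescaled functions $K_j^2w_j(K_j\,\cdot)$ are bounded in $C_c^\infty$, uniformly in $j$, $K$ and $\Lambda$. For $j=0$ this uses that $\tilde\chi$ is smooth, radial and zero at the origin. Hence $\|\check w_j\|_1\le CK_j^{-2}$ and $\check w_j(0)\le CK_j$.

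For the diagonal terms we use
$$\beta_j^2\le(1-\alpha)^2+\mathbf 1(K_j<L)+P^2/S_j^2,\qquad\int\Big(\frac1{\epsilon'_\phi}-\frac1{\epsilon_\phi}\Big)dp\le CK.$$
It follows that
$$\sum_j\check w_j(0)\beta_j(P)^2\le(1-\alpha)^2\int\frac{dp}{(2\pi)^3}\frac{\chi_\Lambda^2}{\epsilon_\phi}+C(K+L+K^{-1/5}P^2).\tag{A3}$$

To estimate $X_j$, split $\xi_j=\sum_i\xi^i$ according to momentum. The piece $\xi^0$ has $|P|\le S_j$, and $\xi^1$ has $S_j<|P|\le K_j$. For $i\ge2$, the piece $\xi^i$ has $\ell_i/2<|P|\le\ell_i$, where $\ell_i=2^{i-1}K_j\le2Q_j$. Put $\ell_0=\ell_1=K_j$ and $N_i=\int\|\xi^i(x)\Psi\|^2dx$.

Since $|p|\le2K_j$, the atomic field located at the same point as $\xi^i$ carries momenta at most $3\ell_i$. The $(i,i')$ term of $X_j$ is therefore bounded by $\|\check w_j\|_1R(i,i')R(i',i)$, where
$$R(i,i')^2=\sup_y\int\big\|\psi^{\le3\ell_{i'}}(x+y)\,\xi^i(x)\Psi\big\|^2dx.$$
The Pauli bound for $\psi$ gives $R(i,i')\le C\ell_{i'}^{3/2}N_i^{1/2}$.

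For $i=0$ we argue differently. Split $\psi$ at $|k|=1$, and apply the Pauli bound to the slow part of $\psi$ in the first term and to $\xi^0$ in the second. This gives
$$R(0,i')\le R_0:=C(N+S_j^3\mathcal T)^{1/2}.$$
With $R_i=C\ell_i^{3/2}N_i^{1/2}$ for $i\ge1$, we obtain $R(i,i')R(i',i)\le R_iR_{i'}$ in all cases.

Now $N_1\le CT_\xi/S_j^2$, and $N_i\le CT_\xi/\ell_i^2$ for $i\ge2$. Therefore
$$|X_j|\le CK_j^{-2}\Big(\sum_iR_i\Big)^2\le CK_j^{-2}\big[N+S_j^3\mathcal T+(K_j^3S_j^{-2}+Q_j)T_\xi\big].$$
Since $Q_j/K_j^2=2^{-j/4}/t$, the sum over $j$ converges:
$$\sum_j|X_j|\le C\big[N+K^{-1/5}\mathcal T+(K^{-1/5}+t^{-1})T_\xi\big].\tag{A4}$$

### 3. Fermion square and renormalization

Define
$$Z_k=\frac h{(2\pi)^{3/2}\epsilon'_\psi(k)}\int dP\,G(P,P-k)\,\phi^\dagger_{P-k}\xi_P.$$
Then
$$d\Gamma_\psi(\epsilon'_\psi)+Y[G]=\int\epsilon'_\psi\|(\psi_k+Z_k)\Psi\|^2dk-\int\epsilon'_\psi\|Z_k\Psi\|^2dk.\tag{A5}$$
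For any operator $Z=\int\mathcal A(p,P)\phi_p^\dagger\xi_P\,dp\,dP$, the canonical relations give
$$Z^\dagger Z\le\{Z^\dagger,Z\}=d\Gamma_\xi(\mathcal A^*\mathcal A)+d\Gamma_\phi(\mathcal A\mathcal A^*).\tag{A6}$$
The last integral in (A5) is thus at most
$$h^2\int\frac{dP\,dp}{(2\pi)^3}\frac{G(P,p)^2}{\epsilon'_\psi(P-p)}\big(\xi_P^\dagger\xi_P+\phi_p^\dagger\phi_p\big).$$

On the support of $G$ we have $|p|\ge L/2$ and $|P|\le(2|p|)^{3/5}\le|p|/2$. The coefficient of $\phi_p^\dagger\phi_p$ is therefore at most $C|p|^{9/5-2}\le C$.

For the coefficient of $\xi_P^\dagger\xi_P$, note that $G\le\alpha\chi_\Lambda$ and that $G$ is radial in $p$. The angular average of $|P-p|^{-2}$ is at most $p^{-2}+CP^2p^{-4}$. Moreover,
$$\frac1{\epsilon'_\psi}\le\frac1{\epsilon_\psi}+\frac{C\varepsilon\tau}{k^4},\qquad\int\frac{\tau}{k^4}\,dk\le CQ.$$
This coefficient is consequently at most
$$\alpha^2h^2\int\frac{dp}{(2\pi)^3}\frac{\chi_\Lambda^2}{\epsilon_\psi}+C(P^2/L+\varepsilon Q).\tag{A7}$$

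Because $(1-\alpha)^2m_\phi+\alpha^2m_\psi=m_r$, the divergent integrals from (A3) and (A7) cancel the one in (2) exactly. The remaining errors of Steps 2 and 3 are bounded by
$$\delta T_\xi+\varepsilon\mathcal T+Ck_0N/t.$$

### 4. Fast molecules

Let $\phi_j$ be the field $\phi$ filtered by $\omega_j\tilde\chi$. The convolution kernel $\theta_j$ of this filter satisfies $|\theta_j|\le CK_j^3(1+K_j|x|)^{-4}$. We normal order and apply $|\theta_j\rangle\langle\theta_j|\le\|\theta_j\|_1|\theta_j|$ to each particle of a pair. Together with (6), this gives
$$I_j:=\int\|\phi_j^\dagger(x)\phi_j(x)\Psi\|^2dx\le CK_j^3\sum_{i,l}(1+K_j|x_i-x_l|)^{-4}\le C\,8^j\!\int n^2.$$

Divide the region $|P|>Q_j$ into shells $\ell<|P|\le2\ell$, with $\ell=Q_j,2Q_j,\dots$ In such a shell the atomic fermion has $\ell/2\le|k|\le3\ell$. Denote the correspondingly filtered fields by $\xi^\ell$ and $\psi^\ell$. At each point,
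$$\|\psi^\ell\phi_j\Psi\|^2=\langle\psi^{\ell\dagger}\psi^\ell\Psi,\phi_j^\dagger\phi_j\Psi\rangle\le C\ell^{3/2}\|\psi^\ell\Psi\|\,\|\phi_j^\dagger\phi_j\Psi\|.$$
By Hölder's inequality, the contribution of the shell to $Y$ has modulus at most
$$2h\int\|\xi^\ell\Psi\|\,\|\psi^\ell\phi_j\Psi\|\,dx\le C\ell^{3/4}\Big(\frac{T_\xi}{\ell^2}\Big)^{1/2}\Big(\frac{\mathcal T}{Q^{5/4}\ell^{3/4}}\Big)^{1/4}I_j^{1/4}.$$
The power of $\ell$ is $-7/16$. After summing over $\ell$, the dependence on $j$ is $2^{-49j/64}\,2^{3j/4}$, which is summable. The third term of (A1) thus contributes at most
$$CT_\xi^{1/2}\mathcal T^{1/4}\Big(Q^{-3}\!\int n^2\Big)^{1/4}\le\delta T_\xi+\varepsilon\mathcal T+\frac C{\varepsilon Q^3}\int n^2$$
in modulus.

Collecting Steps 2 to 4, we have
$$\begin{aligned}H_0\ge{}&(1-\delta)d\Gamma_\phi(\tilde\epsilon)+(1-2\delta)T_\xi+\varepsilon\mathcal T+\int\epsilon'_\psi\|(\psi_k+Z_k)\Psi\|^2dk\\&+Y[\hat u^2]-\frac{Ck_0}tN-\frac C{\varepsilon Q^3}\int n^2.\end{aligned}\tag{A8}$$

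### 5. Coupling to the condensate

For $z=(x,k)$ put $dz=dx\,dk/(2\pi)^3$ and
$$\psi_z=\int g(y-x)e^{-iky}\psi(y)\,dy.$$
Define $\xi_z$ and $Z_z$ in the same way. Then $\psi_z$ and $\xi_z$ are canonical fermion modes, and
$$M=\int(\psi_z^\dagger\psi_z+\xi_z^\dagger\xi_z)\,dz,\qquad Y[\hat u^2]=h\int\big(\Phi(x)\xi_z^\dagger\psi_z+\text{h.c.}\big)dz.$$

Let $q=(|k|-K)_+$. As $\hat g$ is supported in a ball of radius $K$, Plancherel's theorem gives
$$T_\xi\ge\int\epsilon_\xi(q)\,\xi_z^\dagger\xi_z\,dz,\qquad\mathcal T\ge\int\epsilon_\psi(\min(q,Q))\,\psi_z^\dagger\psi_z\,dz,$$
$$\int\epsilon'_\psi\|(\psi_k+Z_k)\Psi\|^2dk\ge(1-\delta)\int_{q\le Q}\epsilon_\psi(q)\|(\psi_z+Z_z)\Psi\|^2dz.$$

Removing $Z_z$ everywhere would cost too much when many dilute molecules are present. We therefore remove it only where the condensate is dense. With $\Theta_x=\mathbf 1(\rho(x)>k_0^{7/2})$,
$$\|(\psi_z+Z_z)\Psi\|^2\ge(1-\delta)\|\Theta_x\psi_z\Psi\|^2-\delta^{-1}\|\Theta_xZ_z\Psi\|^2.$$
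The projection $\Theta_x$ involves boson momenta below $2K$, whereas $Z_z$ involves boson momenta above $L/2$. They commute, so (A6) gives
$$\|\Theta_xZ_z\Psi\|^2\le\|\mathcal A_z\|_{\rm HS}^2\,\Theta_x+d\Gamma_\phi(\mathcal A_z\mathcal A_z^*).$$
Up to a constant and a phase depending only on $z$, the kernel is
$$\mathcal A_z(p,P)=\hat g(P-p-k)\,e^{i(P-p)x}\,G(P,p)/\epsilon'_\psi(P-p).$$

For $q\le Q$, this kernel is supported in $|P|\le CQ^{3/5}$. Hence $\|\mathcal A_z\|^2_{\rm HS}\le CQ^{9/5}L^{-4}$. By (5), $\int\Theta_x\,dx\le Nk_0^{-7/2}$. Furthermore, $\int\mathcal A_z\mathcal A_z^*\,dz$ is multiplication by a function bounded by $C\int G^2\epsilon_\psi'^{-2}dP\le CL^{-11/5}$. The total cost of removing $Z_z$ is at most
$$CQ^2\big[Q^3Q^{9/5}L^{-4}k_0^{-7/2}+L^{-11/5}\big]N\le C_tk_0^{-1/5}N.$$

After subtracting $\mu M$, what remains of the fermionic terms in (A8) is $\int H_z\,dz$, where
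$$H_z=(e_1-\mu)\psi_z^\dagger\psi_z+(e_2-\mu)\xi_z^\dagger\xi_z+h\big(\Phi(x)\xi_z^\dagger\psi_z+\text{h.c.}\big),$$
$$e_1=\varepsilon\,\epsilon_\psi(\min(q,Q))+(1-2\delta)\epsilon_\psi(q)\,\mathbf 1(q\le Q)\,\Theta_x,\qquad e_2=(1-2\delta)\epsilon_\xi(q).$$
This is a Jaynes-Cummings Hamiltonian. The eigenvalues of $\rho(x)$ are $cl$ with $l=0,1,\dots$ The operator $H_z$ is nonnegative except on the blocks spanned by $|l;\psi\rangle$ and $|l-1;\xi\rangle$ with $l\ge1$. On such a block it is at least $-f_l$, where
$$f_l=f\big(e_1(cl)-\mu,\,e_2-\mu,\,cl\big).$$
Since $e_1$ is nondecreasing in $\rho$, we have $f_l\le f_{l-1}+h\sqrt c$. Consequently,
$$H_z\ge-f\big(e_1-\mu,e_2-\mu,\rho(x)\big)-h\sqrt c\;\xi_z^\dagger\xi_z.$$
The last term integrates to $-h\sqrt c\,N_\xi\ge-C_tk_0^{3/4}N$.

It remains to integrate $f$ over $k$, at a fixed eigenvalue $\rho\ge c$. The eigenvalue $\rho=0$ contributes nothing. By (3), the region $q>Q$ contributes at most $C\rho^2/(\varepsilon Q^3)$.

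In the region $q\le Q$ we have $e_1\ge\theta\epsilon_\psi(q)$ and $e_2\ge\theta\epsilon_\xi(q)$. Here $\theta=1-2\delta$ if $\rho>k_0^{7/2}$, and $\theta=\varepsilon$ otherwise. We use $k^2\le(1+\delta)q^2+CK^2$ in the radial measure. Also $f\le h\sqrt\rho$, and $f$ vanishes for $q>C_t\rho^{1/4}$. This region therefore contributes at most
$$(1+\delta)\theta^{-3/2}F(\rho,\mu)+C_t(K^2\rho^{3/4}+K^3\rho^{1/2}).$$
Since $\rho\ge c$, the second term is at most $C_tK^{3/2}\rho$. For $\rho\le k_0^{7/2}$ the first term is at most $C_tk_0^{7/8}\rho$, and otherwise it is at most $(1+10\delta)F(\rho,\mu)$.

Finally, (5) gives $\int\rho\le N$ and $\int\rho^2\le2\int n^2$. Inserting all this into (A8), we arrive at
$$H_0-\mu M\ge(1-\delta)d\Gamma_\phi(\tilde\epsilon)-(1+10\delta)\!\int\!F(\rho,\mu)-\Big(\frac Ct+o(1)\Big)k_0N-\frac C{t^{13}k_0^3}\int n^2.$$
Choosing $t$ and then $k_0$ large, and replacing $\delta$ by $\delta/10$, proves (7). ∎

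## Appendix B: Trial state

We prove Proposition 2. Constants may now depend on $U$, $s$ and $\lambda_0$. Let $\varphi(x)=(1+o(1))\,k_0^2\,U(k_0^{1/2}x)$, with the prefactor chosen so that $\|\varphi\|_2^2=N$.

### 1. Slow particles

Consider the one-body operator for the two kinds of fermions,
$$\mathfrak h=\begin{pmatrix}\epsilon_\psi-\mu&h\varphi\\h\varphi&\epsilon_\xi-\mu\end{pmatrix}.$$
Let $\pi(z)$ project onto the negative eigenspace of its symbol at $z=(x,k)$. Use the window $g$ with $K=k_0^{3/4}$, put $g_z(y)=g(y-x)e^{iky}$, and set
$$\gamma=\int|g_z\rangle\langle g_z|\otimes\pi(z)\,dz.$$
Then $0\le\gamma\le1$ and $\operatorname{tr}\gamma\le C\int|\varphi|^{3/2}\le Ck_0^{3/2}$. The range of $\gamma$ contains only momenta below $P_0=Ck_0$. Moreover,
$$\operatorname{tr}\mathfrak h\gamma\le-\int F(\varphi^2,\mu)+C\big(K^2+\|\nabla\varphi\|_\infty/K\big)\operatorname{tr}\gamma=-\int F(\varphi^2,\mu)+O(k_0^{13/4}).$$

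Among the eigenvectors of $\gamma$ with negative expectation of $\mathfrak h$, choose the lowest ones, at most $\lceil\operatorname{tr}\gamma\rceil$ in number. They form a Slater determinant $\Omega$ with $M_0\le Ck_0^{3/2}$ fermions and energy at most $\operatorname{tr}\mathfrak h\gamma$.

Let $\Omega_m$ be the component of $\Omega$ with $m$ molecules. We set
$$\Psi_0=\sum_m|N-m\rangle\otimes\Omega_m,$$
where the $N-m$ bosonic atoms all occupy $\varphi/\sqrt N$. This state is normalized and lies in the sector $(N,M_0)$. Its coupling energy differs from the one computed with $\mathfrak h$ only through factors $\sqrt{1-m/N}$. The resulting error is at most $C\|\varphi\|_\infty M_0^2/N=O(k_0^{5/2})$.

### 2. Dressing the molecules

The state $\Psi_0$ still has a divergent detuning energy, which we cancel by letting the molecules dissociate virtually. Let $P_1=k_0^{7/4}$ and
$$\eta(P,p)=\frac{h\chi_\Lambda(p)\,\mathbf 1(|p|>P_1)\,\mathbf 1(|P|\le P_0)}{\epsilon_\phi(p)+\epsilon_\psi(P-p)},\qquad D=\int\frac{dP\,dp}{(2\pi)^{3/2}}\,\eta\;\phi_p^\dagger\psi_{P-p}^\dagger\xi_P.$$
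Our trial state is $\Psi=e^{-D}\Psi_0=\sum_{l=0}^{M_0}\Psi_l$, where $\Psi_l=(-D)^l\Psi_0/l!$.

Call a boson fast if $|p|>P_1$, and an atomic fermion fast if $|k|>P_1/2$. The component $\Psi_l$ contains exactly $l$ fast particles of each kind. Since $\sup_P\int\eta^2dp\le C/P_1$, the operator $D$ has norm at most $(l+1)C(M_0/P_1)^{1/2}$ on such states. Hence, uniformly in $\Lambda$,
$$\|\Psi_l\|\le(Ck_0^{-1/8})^l,\qquad\|\Psi-\Psi_0\|\to0.\tag{B1}$$

The slow part of $H_0$ consists of the kinetic energy of the slow particles and of $Y[\chi_\Lambda\mathbf 1(|p|\le P_1)]$. Restrict it to states with numbers $(N,M_0)$ whose slow bosons occupy $\varphi/\sqrt N$ and whose slow fermions and molecules have momenta below $P_0$. There it is bounded in norm by
$$C(Nk_0+M_0P_0^2+\|\varphi\|_\infty M_0)\le Ck_0^{7/2}.$$
By (B1), its expectation values in $\Psi$ and $\Psi_0$ differ by $o(k_0^{7/2})$.

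Let $T'$ be the kinetic energy of the fast particles and $Y'=Y[\chi_\Lambda\mathbf 1(|p|>P_1)]$. The commutator $[T',D]$ is the dissociating half of $Y'$, restricted to $|P|\le P_0$, and it commutes with $D$. Since $T'\Psi_0=0$, we get $T'\Psi=-[T',D]\Psi$. Therefore
$$\langle\Psi,(T'+Y')\Psi\rangle=-\langle\Psi,T'\Psi\rangle.$$

For fast momenta we likewise have $\phi_p\Psi=-[\phi_p,D]\Psi$ and $\psi_k\Psi=-[\psi_k,D]\Psi$. Inserting these into $\langle\Psi,T'\Psi\rangle$ and normal ordering yields $d\Gamma_\xi(\Sigma)$ plus two exchange terms, where
$$\Sigma(P)=h^2\int_{|p|>P_1}\frac{dp}{(2\pi)^3}\frac{\chi_\Lambda^2}{\epsilon_\phi(p)+\epsilon_\psi(P-p)}.$$
When the integrand is expanded in $P$, the linear term vanishes by rotational symmetry. Thus $|\nu_\Lambda-\Sigma(P)|\le CP_1$ for $|P|\le P_0$.

Each exchange term is a two-body operator between a molecule and a fast particle. Its kernel is at most $CP_1^{-2}$, and the molecular momentum ranges over $|P|\le P_0$. By the Schur test its norm is at most $CP_0^3P_1^{-2}$ per pair, and there are at most $M_0^2$ pairs. We conclude that
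$$\langle\Psi,(\nu_\Lambda N_\xi+T'+Y')\Psi\rangle\le C\big(P_1M_0+P_0^3P_1^{-2}M_0^2\big)=O(k_0^{13/4}),$$
uniformly in $\Lambda$.

### 3. Repulsion

The operator $V$ does not connect different $\Psi_l$, because they contain different numbers of fast fermions. Within $\Psi_l$, only those parts of $V$ that preserve the number of fast bosons contribute.

Pairs of slow bosons give at most $\frac12\|v\|_1\int\varphi^4$. There are at most $lN$ other pairs, and each gives at most $\|v\|_\infty$. By (B1),
$$\langle\Psi,V\Psi\rangle\le k_0^{7/2}\Big(\frac{\lambda_0}2\int U^4+o(1)\Big).$$
Adding all contributions, rescaling $\varphi$ to $U$ and dividing by $\|\Psi\|^2=1+o(1)$ proves (8). ∎
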